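\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\mse}{\mathsf E}
\newcommand{\bmse}{\overline{\mathsf E}}
\newcommand{\Alg}{\mathscr A}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Distributionally Robust Kalman Filtering:\\ Analytic Saddle Points, Logarithmic Filter Order, and Long Horizons}
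\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study causal estimation in a linear state-space model when the law of the whole disturbance trajectory is only known to lie in a Wasserstein-2 ball. For white nominal noise, Kargin, Hajar, Malik and Hassibi described the optimal steady-state filter by saddle-point equations and observed that it is in general non-rational. We strengthen their theorem. For vector targets and any Lipschitz, positive definite nominal spectrum, we prove that the saddle point exists at every radius and that its worst-case spectrum is bounded, with polynomial dependence on the radius. If the nominal spectrum is analytic, for instance white or ARMA, the optimal filter is analytic across the unit circle. Consequently, one semidefinite program of size $O(\log(1/\eps))$ returns a certified $\eps$-optimal state-space filter of order $O(\log(1/\eps))$. The earlier guarantee was $O(1/\eps)$ iterations, with no bound on the order. We show that logarithmic order is necessary, already for first-order systems. For a known initial state, the total worst-case error of the steady-state filter is within a constant of the finite-horizon optimum, uniformly in the horizon. For an ambiguous initial state, we determine the long-horizon limit of the optimal value and the exact radius beyond which it exceeds the steady-state value.
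\end{abstract}

\section{Introduction}

The Kalman filter is the best linear estimator when the second-order statistics of the disturbances are known \cite{KSH}. The $H_\infty$ filter needs no statistics, but it cannot benefit from approximate ones \cite{HSK}. Distributionally robust (DR) filtering lies between the two. It starts from a nominal law and minimizes the largest mean-squared error (MSE) over a neighborhood of that law.

If the neighborhood is a Wasserstein-2 ($\mathsf W_2$) ball of laws of entire trajectories, the adversary can correlate the disturbances over time. The optimal steady-state filter then has, in general, no finite-dimensional realization. This raises three questions. How many states does a nearly optimal filter need? How quickly can one be computed? How much is lost by running it over a finite horizon? We answer them by proving a regularity theorem for the saddle point.

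\subsection{Related Works}

Our starting point is the work of Kargin, Hajar, Malik and Hassibi \cite{KHMH}. For a white nominal process, their main result \cite[Thm.~3.8]{KHMH} recasts the steady-state problem as a max-min problem over Toeplitz operators and gives equations for its saddle point. The argument there does not show that the supremum is attained by a bounded operator, and it gives no information about smoothness. They solve the dual problem by a Frank--Wolfe method with error $O(1/k)$ after $k$ steps \cite[Thm.~4.4]{KHMH}, and then fit a rational function to the result. The fit has no rate in the degree. It is also confined to scalar targets, which they name as their main limitation.

The same authors treat full-information regret-optimal control in \cite{KHMH-L4DC,KHMH-ICML}; see also the thesis \cite{Kargin}. In \cite[Thm.~3.2]{KHMH-ICML} the saddle-point equations of that problem are stated for a colored nominal process, although the algorithm assumes a white one. The form of our equations \eqref{eq:kkt} is therefore not new. Our contribution is the existence theory with estimates, the analyticity, and their consequences.

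Over a fixed horizon, linear filters are optimal for Gaussian nominals \cite[Thm.~3.1]{KHMH}. Nyl\"of et al.\ \cite{NKLF} recently proved finite-horizon optimality of affine policies in linear-quadratic control with elliptical nominals and correlated noise. The filters of \cite{SNKM,JHY} use a separate ambiguity set at each time, and \cite{LBBL} imposes martingale constraints, so these are different games. Brouillon et al.\ \cite{BMLDF} design finite impulse response controllers by semidefinite programming, for an ambiguity set on windows of fixed length.

Several of our tools are classical. The regularity of extremal problems in Hardy spaces is studied in \cite{CJ,HM}. We use the method of continuity, and the parameter trick for analyticity associated with Angenent \cite{Ang}. Our finite-section estimate is a version of Widom's formula \cite{Widom}. Truncation of a Youla parameter \cite{BB} and the Gram representation of positive trigonometric polynomials \cite{Dum} are standard. That branch points obstruct very fast rational approximation goes back to Gonchar \cite{Gon}; we give a direct argument for the case we need.

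\subsection{Contributions}

\textbf{1. A bounded and analytic saddle point.} For colored nominal noise and vector targets, the saddle point exists at every radius $\rho$, and the worst-case transport map has gain $O((1+\rho)^2)$. For analytic nominal spectra, the impulse response of the optimal filter decays exponentially (Theorem~\ref{thm:main}).

\textbf{2. The long-horizon limit.} With a known initial state, the steady-state filter loses only $O(1)$ in total over any horizon. For Gaussian nominals this holds against all nonlinear filters (Theorem~\ref{thm:finite}). With an ambiguous initial state, we compute the limiting value and locate the radius at which it separates from the steady-state value (Theorem~\ref{thm:free}).

\textbf{3. An exponentially convergent SDP.} An $\eps$-optimal state-space filter of order $O(\log(1/\eps))$ can be computed in time polynomial in $\log(1/\eps)$, for targets of any dimension (Theorem~\ref{thm:sdp} and Corollary~\ref{cor:time}).

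\textbf{4. A matching lower bound.} For scalar targets and white nominal noise, order $\Omega(\log(1/\eps))$ is necessary whenever the optimal filter is non-rational (Theorem~\ref{thm:lower}). This covers every nondegenerate first-order system at every radius (Proposition~\ref{prop:example}).

\medskip
\noindent\textbf{Notations.} A matrix function on the unit circle $\TT$ is written $F=\sum_kF_kz^{-k}$ with $z=e^{j\omega}$. A prime denotes $d/d\omega$, and $\int F$ is the mean over $\TT$. The causal part $\{F\}_+$ keeps the terms with $k\ge0$, and $\{F\}_-=F-\{F\}_+$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\ip XZ=\operatorname{Re}\tr(X^*Z)$. We put $\|F\|_\infty=\operatorname{ess\,sup}\|F\|$ and $\|F\|_2^2=\int\|F\|_F^2$. The causal functions for which these norms are finite form $H_\infty$ and $H_2$. The space $\Alg$ consists of the absolutely continuous functions with $\|F\|_\Alg=\|F\|_\infty+\|F'\|_2<\infty$, and $\Alg_+$ is its causal subspace. The block Toeplitz matrix $(F_{t-s})_{0\le t,s<N}$ is denoted by $[F]_N$. The Bures--Wasserstein distance \cite{BJL} is
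\[
\BW(M,\Sigma)=\min\{\|X-\Sigma^{1/2}\|_F:\ X\text{ square},\ XX^*=M\}.
\]
Positive constants $C,c$ depend only on the system and the nominal spectrum. Constants $C_\rho,c_\rho$ may also depend on $\rho$, and $\nu$ denotes an absolute constant. All may change from line to line.

\section{Problem Setup}

Consider the real state-space model
\begin{equation}\label{eq:model}
x_{t+1}=Ax_t+Bw_t,\qquad y_t=C_yx_t+v_t,\qquad s_t=C_sx_t .
\end{equation}
The state, measurement and target have dimensions $d_x,d_y,d_s$. The disturbance is $\xi_t=(w_t,v_t)\in\R^d$. Let $H=C_y(zI-A)^{-1}B$ and $L=C_s(zI-A)^{-1}B$. The next two assumptions hold throughout.

\begin{assumption}
The pair $(A,C_y)$ is detectable, $(A,B)$ is stabilizable, and $L\not\equiv0$.
\end{assumption}

\begin{assumption}
The nominal process $(\xi^\circ_t)_{t\in\mathbb Z}$ is zero-mean and weakly stationary. Its spectral density $\Sigma$ is Lipschitz in $\omega$, and $aI\preceq\Sigma\preceq bI$ for some $0<a\le b$.
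\end{assumption}

We call $\Sigma$ \emph{analytic} if it is real-analytic in $\omega$. This includes all positive definite rational spectra. The theorems of \cite{KHMH} on the steady-state problem concern $\Sigma=I$.

\subsection{The Finite-Horizon Problem}

A causal filter $\pi$ forms $\hat s_t=\pi_t(y_0,\dots,y_t)$ and makes the error $e_t=\hat s_t-s_t$. Let $\mathbb P_N^\circ$ be the law of $(\xi_0^\circ,\dots,\xi^\circ_{N-1})$. With $x_0=0$, define
\[
\mse_N(\pi,\rho)=\sup\Big\{\E_{\mathbb P}\sum_{t<N}\|e_t\|^2:\ \mathsf W_2(\mathbb P,\mathbb P_N^\circ)\le\rho\sqrt N\Big\}.
\]

\begin{problem}\label{prob:finite}
Given $N$ and $\rho>0$, minimize $\mse_N(\pi,\rho)$ over causal linear filters.
\end{problem}

In the \emph{free-start} variant, which is the finite-horizon problem of \cite{KHMH}, $x_0$ is appended to the disturbance vector. Its nominal version $x_0^\circ$ has zero mean and finite variance and is independent of $\xi^\circ$. The ball of radius $\rho\sqrt N$ is taken in the enlarged space. We write $\mse_N^{\rm free}(\rho)$ for the optimal value over causal linear filters.

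\subsection{The Infinite-Horizon Problem}

A causal time-invariant linear filter is a formal series $K=\sum_{k\ge0}K_kz^{-k}$. Its steady-state cost is $\bmse(K,\rho)=\limsup_N\mse_N(K,\rho)/N$. As in the doubly infinite model of \cite{KHMH}, no initial state is perturbed here.

\begin{problem}\label{prob:inf}
Given $\rho>0$, find $\mse_\star(\rho)=\inf_K\bmse(K,\rho)$ and a filter attaining it.
\end{problem}

We parametrize filters through the Kalman predictor for unit white noise \cite{KSH}. Let $P$ be the stabilizing solution of
\[
P=APA^*+BB^*-F_PR_eF_P^*,\qquad R_e=I+C_yPC_y^*,\qquad F_P=APC_y^*R_e^{-1},
\]
so that $A_P=A-F_PC_y$ is stable. With $\hat x_0=0$, consider
\begin{equation}\label{eq:filter}
\hat x_{t+1}=A_P\hat x_t+F_Py_t,\qquad \eta_t=R_e^{-1/2}(y_t-C_y\hat x_t),\qquad \hat s_t=C_s\hat x_t+\sum_{k=0}^tQ_k\eta_{t-k}.
\end{equation}
The map $y\mapsto\eta$ is causal and causally invertible. Hence $Q\leftrightarrow K$ is a bijection of causal series, and we identify the two. The transfer function from $\xi$ to $e$ is
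\begin{equation}\label{eq:T}
T_Q=\begin{bmatrix}KH-L&K\end{bmatrix}=QV-G,
\end{equation}
where
\[
G=C_s(zI-A_P)^{-1}\begin{bmatrix}B&-F_P\end{bmatrix},\qquad
V=R_e^{-1/2}\big(C_y(zI-A_P)^{-1}\begin{bmatrix}B&-F_P\end{bmatrix}+\begin{bmatrix}0&I\end{bmatrix}\big).
\]
Both are stable and rational. Whiteness of the Kalman innovations says that $VV^*=I$ on $\TT$. The optimal $H_\infty$ level is $\gamma_\infty=\inf_{Q\in H_\infty}\|T_Q\|_\infty^2$.

\section{Convex Formulation and Regularity}

This section states the main theorem and its consequences for finite horizons. All proofs are in the Appendix.

\subsection{The Infinite-Horizon Saddle Point}

Consider the following game between $Q\in H_2$ and integrable spectra $M\succeq0$:
\begin{equation}\label{eq:game}
\sup_M\ \inf_Q\ J(Q,M):=\int\tr(T_QMT_Q^*)\qquad\text{s.t.}\qquad\int\BW(M,\Sigma)^2\le\rho^2 .
\end{equation}

\begin{theorem}[Bounded and analytic saddle point]\label{thm:main}
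For every $\rho>0$ there is exactly one pair $Q_\star\in\Alg_+$, $\gamma_\star>\|T_{Q_\star}\|_\infty^2$ such that
\[
T_\star=T_{Q_\star},\qquad D_\star=(I-\gamma_\star^{-1}T_\star^*T_\star)^{-1},\qquad M_\star=D_\star\Sigma D_\star
\]
satisfy
\begin{equation}\label{eq:kkt}
\{T_\star M_\star V^*\}_+=0,\qquad \int\tr[(D_\star-I)^2\Sigma]=\rho^2 .
\end{equation}
The coefficients of $Q_\star$ are real, and the following hold.
\begin{enumerate}
\item[(i)] $(Q_\star,M_\star)$ is the unique saddle point of \eqref{eq:game}, and $J(Q_\star,M_\star)=\bmse(Q_\star,\rho)=\mse_\star(\rho)$. Every causal time-invariant linear filter satisfies
\begin{equation}\label{eq:growth}
\bmse(Q,\rho)\ge\mse_\star(\rho)+a\|Q-Q_\star\|_2^2 .
\end{equation}
\item[(ii)] We have $\|T_\star\|_\infty\le C$ and $\|D_\star\|_\infty+\|Q_\star'\|_2\le C(1+\rho)^2$. The function $\rho\mapsto\gamma_\star(\rho)$ is continuous and decreases strictly from $\infty$ to $\gamma_\infty$.
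\item[(iii)] If $\Sigma$ is analytic, there is $\sigma\ge c(1+\rho)^{-\nu}$ such that the coefficients of $Q_\star$ and of $Y_\star=\gamma_\star(D_\star-I)$ obey
\[
\|Q_{\star,k}\|\le Ce^{-\sigma k},\qquad \|Y_{\star,k}\|\le C(1+\rho)^\nu e^{-\sigma|k|}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\Sigma=I$ and $\widetilde M=(I-\gamma_\star^{-1}T_\star T_\star^*)^{-2}$. The first equation in \eqref{eq:kkt} becomes $\{\widetilde M(Q_\star-GV^*)\}_+=0$. Solving it by spectral factorization of $\widetilde M$ gives the formulas of \cite[Thm.~3.8]{KHMH}.
\end{remark}

The main difficulty is the bound on $D_\star$. The transport budget controls $D_\star$ only in $L^2$, so the adversary might concentrate near a single frequency. We exclude this by testing the frequency derivative of \eqref{eq:kkt} against $Q_\star'$, which is again causal.

\subsection{Long Finite Horizons}

\begin{theorem}[Bounded total loss]\label{thm:finite}
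For every $N$ and every causal linear filter $\pi$, possibly time-varying and designed for this horizon,
\[
\mse_N(Q_\star,\rho)-C_\rho\ \le\ N\mse_\star(\rho)\ \le\ \mse_N(\pi,\rho)+C_\rho .
\]
If the nominal process is Gaussian, this holds for all measurable causal filters $\pi$.
\end{theorem}

In the free-start problem, the adversary may spend a budget of order $N$ on the initial transient. Let $g_N$ be the least squared operator norm of the map $(x_0,\xi_0,\dots,\xi_{N-1})\mapsto(e_0,\dots,e_{N-1})$ over causal linear filters. The sequence $g_N$ is nondecreasing by causality, and the filter $Q=0$ shows that it is bounded. Let $\gamma_0=\lim_N g_N$. If $\gamma_0>\gamma_\infty$, define $\rho_0$ by $\gamma_\star(\rho_0)=\gamma_0$. Otherwise put $\rho_0=\infty$.

\begin{theorem}[Threshold for an ambiguous initial state]\label{thm:free}
If $\rho<\rho_0$, then $\mse_N^{\rm free}(\rho)=N\mse_\star(\rho)+O(1)$ as $N\to\infty$. If $\rho\ge\rho_0$, then
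\[
\lim_{N\to\infty}\frac1N\mse_N^{\rm free}(\rho)=\mse_\star(\rho_0)+\gamma_0(\rho^2-\rho_0^2).
\]
This limit is strictly larger than $\mse_\star(\rho)$ when $\rho>\rho_0$.
\end{theorem}

Thus the normalized finite-horizon values of \cite{KHMH} converge to the steady-state value exactly when $\rho\le\rho_0$.

\section{An Exponentially Convergent Algorithm}

\subsection{A Horizon-Free SDP}

Fix $m\ge1$ and let $\chi=\det(I-z^{-1}A_P)$. The variables are $\gamma\in\R$ and the real coefficients of $Q=\sum_{k=0}^mQ_kz^{-k}$ and $Y=\sum_{|k|\le m}Y_kz^{-k}$, with $Y_{-k}=Y_k^*$. Define
\begin{equation}\label{eq:sdp}
\SDP_m=\inf\ \gamma\rho^2+\sum_{|k|\le m}\tr(Y_k\Sigma_{-k})\quad\text{s.t.}\quad
\Omega:=\begin{bmatrix}Y&0&(\chi T_Q)^*\\0&\gamma I&(\chi T_Q)^*\\ \chi T_Q&\chi T_Q&|\chi|^2I\end{bmatrix}\succeq0\ \text{ on }\TT .
\end{equation}
Here $\Omega$ is a trigonometric polynomial of degree at most $n=m+d_x$, and it is affine in the variables. By the matrix Fej\'er--Riesz theorem \cite{Dum}, $\Omega\succeq0$ on $\TT$ if and only if
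\[
\Omega=\psi^*\mathcal X\psi,\qquad \psi=[I;z^{-1}I;\dots;z^{-n}I],
\]
for some real matrix $\mathcal X\succeq0$. So \eqref{eq:sdp} is a semidefinite program with one block of size $(m+d_x+1)(2d+d_s)$. It needs no frequency grid, and it uses only the autocovariances $\Sigma_0,\dots,\Sigma_m$.

\begin{theorem}[Convergence of the SDP]\label{thm:sdp}
Each feasible point of \eqref{eq:sdp} gives, through \eqref{eq:filter}, a stable state-space filter of order at most $d_x+md_y$. Its cost $\bmse(Q,\rho)$ is at most the objective value at that point. Moreover, $\SDP_m\to\mse_\star(\rho)$. If $\Sigma$ is analytic, then, with $\sigma$ as in Theorem~\ref{thm:main},
\[
0\le\SDP_m-\mse_\star(\rho)\le C(1+\rho)^\nu e^{-\sigma m}.
\]
\end{theorem}

\begin{corollary}\label{cor:time}
Fix the system, an analytic $\Sigma$, and $\rho>0$. Given $P$ and the autocovariances, a filter of order $O(\log(1/\eps))$ with $\bmse\le\mse_\star(\rho)+\eps$ can be computed with a number of real arithmetic operations polynomial in $\log(1/\eps)$.
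\end{corollary}

\subsection{Limits of Rational Approximation}

The filters above have prescribed poles. Allowing arbitrary poles can improve the required order by at most a constant factor.

\begin{theorem}[Lower bound on the order]\label{thm:lower}
Let $d_s=1$, $\Sigma=I$ and $\rho>0$, and suppose that the optimal filter is not rational. Then there is $c_\rho\in(0,1)$ such that every linear time-invariant state-space filter $K$ of order $n$ satisfies
\[
\bmse(K,\rho)-\mse_\star(\rho)\ge c_\rho^{\,n+1}.
\]
Hence the least order of an $\eps$-optimal filter is $\Theta(\log(1/\eps))$ as $\eps\to0$.
\end{theorem}

\section{Examples}

Both the lower bound and the threshold occur in the simplest models.

\begin{proposition}\label{prop:example}
Let $A,B,C_y,C_s$ be scalars and let $\Sigma=I$.
\begin{enumerate}
\item[(i)] If $ABC_yC_s\ne0$, the optimal filter is non-rational for every $\rho>0$.
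\item[(ii)] If $A=0$, $C_y=C_s=1$ and $0<B<1$, then $\rho_0<\infty$.
\end{enumerate}
\end{proposition}

Part (i) includes the random walk $A=B=C_y=C_s=1$, which serves as a benchmark in \cite{KHMH,LBBL}.

\section{Conclusion}

For analytic nominal spectra, the non-rationality of the optimal DR filter costs only logarithmically many states, and this cost cannot in general be avoided. We have not optimized the exponent $\nu$. Our proofs do not cover nominal spectra that lose rank on the circle, and the lower bound is proved only for scalar targets with white nominal noise.

\appendix
\begin{center}{\Large Appendix}\end{center}

\section{Preliminaries}

\paragraph{The algebra $\Alg$.} The norm of $\Alg$ is complete and submultiplicative, and $\{\cdot\}_+$ is bounded on $\Alg$. A pointwise invertible element has its inverse in $\Alg$. Fourier series in $\Alg$ converge absolutely. Every bounded sequence has a subsequence converging uniformly to an element of $\Alg$. Finally,
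\begin{equation}\label{eq:interp}
\|F\|_\infty^2\le C\|F\|_2(\|F\|_2+\|F'\|_2).
\end{equation}
These are standard properties of the Sobolev space $W^{1,2}(\TT)$.

\paragraph{Two facts about the model.} First, $V$ has a stable causal right inverse $V^\dagger$. Choose $\Gamma$ with $A+B\Gamma$ stable. Given $\eta$, set $p_0=0$ and
\[
p_{t+1}=(A+B\Gamma)p_t-F_PR_e^{1/2}\eta_t,\qquad w_t=\Gamma p_t,\qquad v_t=R_e^{1/2}\eta_t-C_yp_t .
\]
This disturbance produces $x_t-\hat x_t=p_t$, and hence the innovations $\eta$. In particular, $T_Q\in H_2$ if and only if $Q\in H_2$.

Second, $\gamma_\infty>0$. The map $Q\mapsto QV$ is an $L^2$ isometry, so $\{T_Q:Q\in H_2\}$ is closed in $L^2$. It does not contain $0$, by \eqref{eq:T} and $L\not\equiv0$.

\paragraph{Completion of squares.} Let $T$ be a matrix, $\gamma>\|T\|^2$, $D=(I-T^*T/\gamma)^{-1}$ and $Y=\gamma(D-I)=T^*TD$. Expanding the right side shows that, for all vectors $\xi,\zeta$,
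\begin{equation}\label{eq:square}
\|T\xi\|^2=\zeta^*Y\zeta+\gamma\|\xi-\zeta\|^2-\gamma\|D^{-1/2}(\xi-D\zeta)\|^2 .
\end{equation}
This identity underlies the known duality for quadratic losses over $\mathsf W_2$ balls \cite{ATYB}.

\begin{lemma}\label{lem:widom}
For $F,\tilde F\in\Alg$, the nuclear norm of $[F\tilde F]_N-[F]_N[\tilde F]_N$ is at most $\|F'\|_2\|\tilde F'\|_2$.
\end{lemma}
\begin{proof}
Regard $F,\tilde F$ as convolutions on $\ell_2(\mathbb Z)$, and let $\Pi$ project onto the times $0,\dots,N-1$. The difference is the product of $\Pi F(I-\Pi)$ and $(I-\Pi)\tilde F\Pi$. The first factor has squared Hilbert--Schmidt norm $\sum_k\min(|k|,N)\|F_k\|_F^2\le\|F'\|_2^2$. The second is bounded in the same way.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $Q\in\Alg_+$ and $Y=Y^*\in\Alg$ have real coefficients, and let $\gamma\ge0$. Suppose that
\begin{equation}\label{eq:cert}
\|T_Q\xi\|^2\le\zeta^*Y\zeta+\gamma\|\xi-\zeta\|^2\quad\text{on $\TT$, for all }\xi,\zeta\in\C^d .
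\end{equation}
Then $\mse_N(Q,\rho)\le N\big(\gamma\rho^2+\int\tr(Y\Sigma)\big)+\|Y'\|_2\|\Sigma'\|_2$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:cert} to the Fourier transforms of two sequences $\boldsymbol\xi,\boldsymbol\zeta$ supported on $\{0,\dots,N-1\}$. Parseval's identity gives
\begin{equation}\label{eq:certN}
\|[T_Q]_N\boldsymbol\xi\|^2\le\boldsymbol\zeta^*[Y]_N\boldsymbol\zeta+\gamma\|\boldsymbol\xi-\boldsymbol\zeta\|^2 .
\end{equation}
Take expectations under an optimal coupling of $\boldsymbol\xi\sim\mathbb P$ and $\boldsymbol\zeta\sim\mathbb P_N^\circ$. The right side becomes at most $\tr([Y]_N[\Sigma]_N)+\gamma N\rho^2$. Now use Lemma~\ref{lem:widom}.
\end{proof}

\section{Proofs Related to Infinite-Horizon Filtering}

We work with $\lambda=1/\gamma$ and allow complex coefficients. Call $(\lambda,Q)\in[0,\infty)\times\Alg_+$ \emph{admissible} if $\lambda\|T_Q\|_\infty^2<1$. This forces $\lambda<1/\gamma_\infty$. For an admissible pair, write
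\[
T=T_Q,\quad D=(I-\lambda T^*T)^{-1},\quad\tilde D=(I-\lambda TT^*)^{-1},\quad M=D\Sigma D,\quad Y=T^*TD,\quad\delta(\omega)=\|D(\omega)\|.
\]
Then $D\succeq I$, $M\succeq aD^2\succeq aI$ and $TD=\tilde DT$. The \emph{radius} $r\ge0$ of the pair is defined by $r^2=\int\tr[(D-I)^2\Sigma]$. The pair is \emph{critical} if
\[
\Phi(\lambda,Q):=\{TMV^*\}_+=0 .
\]
We first show that critical pairs are saddle points. We then bound them in terms of $r$ and construct them by continuation from $\lambda=0$.

\subsection{Critical Pairs Are Saddle Points}

Fix $\lambda$ and a frequency. Regard $f(T)=\tr(T^*TD\Sigma)$ as a function of the matrix $T$ on the convex set $\lambda\|T\|^2<1$. Put $S_Z=Z^*T+T^*Z$.

\begin{lemma}\label{lem:hess}
The gradient of $f$ is $2TM$. Half of its Hessian is the symmetric real-bilinear form $q(Z_1,Z_2)=\ip{Z_1}{d(TM)[Z_2]}$, and $q(Z):=q(Z,Z)$ satisfies
\begin{equation}\label{eq:q}
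a\max\big\{\|ZD\|_F^2,\ \|\tilde DZ\|_F^2,\ \lambda\|D^{1/2}S_ZD\|_F^2\big\}\le q(Z)\le5b\,\delta^3\|Z\|_F^2 .
\end{equation}
\end{lemma}
\begin{proof}
The case $\lambda=0$ is immediate. For $\lambda>0$ we have $f=\lambda^{-1}\tr[(D-I)\Sigma]$. The first two derivatives of $D$ along $T+tZ$ at $t=0$ are
\[
\lambda DS_ZD\qquad\text{and}\qquad2\lambda D(Z^*Z+\lambda S_ZDS_Z)D .
\]
This gives the gradient and the formula $q(Z)=\tr[(Z^*Z+\lambda S_ZDS_Z)M]$. The upper bound follows from $\|M\|\le b\delta^2$ and $\lambda\|S_Z\|_F^2\le4\|Z\|_F^2$.

Since $M\succeq aD^2$, we have $q\ge aq_I$, where $q_I(Z)=\|ZD\|_F^2+\lambda\|D^{1/2}S_ZD\|_F^2$ is the form for $\Sigma=I$. For $\Sigma=I$, the function $f$ depends only on the nonzero singular values of $T$. So $q_I$ is unchanged when $(T,Z)$ is replaced by $(T^*,Z^*)$. This gives $q_I(Z)\ge\|Z^*\tilde D\|_F^2$.
\end{proof}

In particular $q(Z)\ge a\|Z\|_F^2$. For fixed $\lambda$, the functional $Q\mapsto\int f(T_Q)$ is therefore strictly convex, with gradient $2\Phi$. Thus \emph{each $\lambda$ has at most one critical $Q$}. Conjugating all Fourier coefficients preserves criticality, so this $Q$ has real coefficients.

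\begin{lemma}\label{lem:verify}
A critical pair with $\lambda>0$ and radius $r$ satisfies part (i) of Theorem~\ref{thm:main} with $\rho=r$.
\end{lemma}
\begin{proof}
Let $\hat Q\in H_2$ and expand $T_{\hat Q}=T+(\hat Q-Q)V$. The cross term in $J(\hat Q,M)$ vanishes by criticality, so
\begin{equation}\label{eq:minQ}
J(\hat Q,M)\ge J(Q,M)+a\|\hat Q-Q\|_2^2 .
\end{equation}
This step is also valid for $\lambda=0$.

Next let $\gamma=1/\lambda$ and $XX^*=\hat M$. Applying \eqref{eq:square} to corresponding columns of $X$ and $\Sigma^{1/2}$ gives
\[
\tr(T\hat MT^*)=\tr(Y\Sigma)+\gamma\|X-\Sigma^{1/2}\|_F^2-\gamma\|D^{-1/2}(X-D\Sigma^{1/2})\|_F^2 .
\]
The choice $X=D\Sigma^{1/2}$ shows that $M$ is feasible in \eqref{eq:game} and that
\begin{equation}\label{eq:value}
J(Q,M)=\int\tr(Y\Sigma)+\gamma r^2 .
\end{equation}
Choosing $X$ to attain $\BW(\hat M,\Sigma)$ at each frequency shows that
\begin{equation}\label{eq:maxM}
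J(Q,\hat M)\le\int\tr(Y\Sigma)+\gamma\int\BW(\hat M,\Sigma)^2,\quad\text{with equality only if }\hat M=M\text{ a.e.}
\end{equation}
So $Q$ and $M$ are the unique best responses to each other. Saddle points are interchangeable, hence $(Q,M)$ is the only one.

By \eqref{eq:square}, Lemma~\ref{lem:cert} and \eqref{eq:value},
\begin{equation}\label{eq:upper}
\mse_N(Q,r)\le NJ(Q,M)+\|Y'\|_2\|\Sigma'\|_2 .
\end{equation}
Conversely, the stationary process $\xi=D\xi^\circ$ has spectrum $M$, and $\E\|\xi_t-\xi_t^\circ\|^2=r^2$. The law of $(\xi_0,\dots,\xi_{N-1})$ therefore lies in the ambiguity set for every $N$. Under this law, a filter $\hat Q$ has
\[
\E\|e_t\|^2=\int\tr\big(T^{(t)}MT^{(t)*}\big),
\]
where $T^{(t)}$ is the truncation of $T_{\hat Q}$ at lag $t$. As $t\to\infty$, this tends to $J(\hat Q,M)$ if $\hat Q\in H_2$. Otherwise it tends to $\infty$, because $M\succeq aI$. Together with \eqref{eq:minQ} and \eqref{eq:upper}, this proves the remaining claims.
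\end{proof}

\subsection{The A Priori Estimate}

\begin{lemma}\label{lem:apriori}
Every critical pair of radius $r$ satisfies $\|T\|_\infty\le C$ and $\|D\|_\infty+\|Q'\|_2\le C(1+r)^2$.
\end{lemma}
\begin{proof}
Put $\kappa=\max\delta$, $\alpha=\int\delta^2$ and $\tau=1+\|T\|_\infty$. Since $r^2\ge a\int(\delta-1)^2$, we have $1\le\alpha\le C(1+r)^2$.

\emph{Step 1: an energy inequality.} Write $T'=Z+Z_0$, where $Z=Q'V$ and $Z_0=QV'-G'$. Since $Q=(T+G)V^*$, we have $\|Z_0\|_F\le C\tau$. The function $(TMV^*)'\in L^2$ is strictly anticausal, while $Q'$ is causal. Therefore
\[
0=\int\ip{Q'}{(TMV^*)'}=\int\Big(q(Z)+q(Z,Z_0)+\ip Z{TD\Sigma'D}+\ip{Q'V'}{TM}\Big).
\]
We bound the last three terms pointwise with \eqref{eq:q}:
\begin{align*}
|q(Z,Z_0)|&\le q(Z)^{1/2}q(Z_0)^{1/2}\le C\tau\delta^{3/2}q(Z)^{1/2},\\
|\ip Z{TD\Sigma'D}|&=|\ip{ZD}{TD\Sigma'}|\le C\tau\delta\,q(Z)^{1/2},\\
|\ip{Q'V'}{TM}|&=|\ip{\tilde DZV^*V'}{T\Sigma D}|\le C\tau\delta\,q(Z)^{1/2}.
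\end{align*}
The last line uses $Q'=ZV^*$ and $TD=\tilde DT$. By Cauchy--Schwarz, $\int q(Z)\le C\tau^2\int\delta^3$. Since $q(T')\le2q(Z)+2q(Z_0)$ and $q(Z)\ge a\|Q'\|_F^2$, we obtain
\begin{equation}\label{eq:energy}
\|Q'\|_2^2+\int q(T')\le C\tau^2\int\delta^3\le C\tau^2\kappa\alpha .
\end{equation}

\emph{Step 2: the bound on $D$.} The function $\delta$ is absolutely continuous. Take a frequency at which $\delta$ and $T$ are differentiable, and let $\mathsf v$ be a top unit eigenvector of $D$ there. The nonnegative function $\delta-\mathsf v^*D\mathsf v$ vanishes at this frequency, so
\[
\delta'=\mathsf v^*D'\mathsf v=\lambda\delta^2\,\mathsf v^*S_{T'}\mathsf v .
\]
The third lower bound in \eqref{eq:q} now gives
\[
\lambda q(T')\ge a\lambda^2\delta^3|\mathsf v^*S_{T'}\mathsf v|^2=a\,\delta'^2/\delta .
\]
Admissibility gives $\lambda\tau^2\le2/\gamma_\infty+2$. So \eqref{eq:energy} yields $\int\delta'^2/\delta\le C\kappa\alpha$. Consequently
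\[
\kappa^{3/2}\le\min\delta^{3/2}+C\int\delta^{1/2}|\delta'|
\le\alpha^{3/4}+C\alpha^{1/2}\Big(\int\frac{\delta'^2}\delta\Big)^{1/2}
\le\alpha^{3/4}+C\alpha\kappa^{1/2}.
\]
As $\kappa,\alpha\ge1$, it follows that $\kappa\le C\alpha$. Then \eqref{eq:energy} gives $\|Q'\|_2\le C\tau\alpha$.

\emph{Step 3: the bound on $\tau$.} Taking $\hat Q=0$ in \eqref{eq:minQ} gives $J(Q,M)+a\|Q\|_2^2\le C\alpha$. If $r\ge1$, then $\lambda>0$, and \eqref{eq:value} gives $\|T\|_\infty^2<\gamma\le C\alpha/r^2\le C$. If $r\le1$, then $\alpha\le C$, and \eqref{eq:interp} gives $\|Q\|_\infty^2\le C\tau$. Hence $\tau^2\le C\tau$. In both cases $\tau\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Existence and Parts (i), (ii)}

The map $\Phi$ takes values in $\Alg_+$ and is smooth on the open set $\{|\lambda|\|T_Q\|_\infty^2<1\}$ of the real Banach space $\R\times\Alg_+$. Its derivative in $Q$ is $\mathcal LX=\{\Lambda X\}_+$, where $\Lambda(\omega)$ is the real-linear map $X\mapsto d(TM)[XV]\,V^*$. The entries of $\Lambda$ belong to $\Alg$.

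\begin{lemma}\label{lem:linear}
At an admissible pair, $\mathcal L$ is invertible on $\Alg_+$, and $\|\mathcal L^{-1}\|\le C(1+\|\Lambda'\|_2)^2$.
\end{lemma}
\begin{proof}
Pointwise, $\ip X{\Lambda X}=q(XV)\ge a\|X\|_F^2$. Pair $\mathcal LX$ with $X$, and pair $(\mathcal LX)'=\{\Lambda X'+\Lambda'X\}_+$ with $X'$. This gives
\[
a\|X\|_2\le\|\mathcal LX\|_2,\qquad a\|X'\|_2\le\|(\mathcal LX)'\|_2+C\|\Lambda'\|_2\|X\|_\infty .
\]
By \eqref{eq:interp} and Young's inequality, $\|X\|_\Alg\le C(1+\|\Lambda'\|_2)^2\|\mathcal LX\|_\Alg$. The same estimate holds, uniformly in $t\in[0,1]$, with $(1-t)a\,\mathrm{Id}+t\Lambda$ in place of $\Lambda$. The operator at $t=0$ is invertible. By the method of continuity, so is the operator at $t=1$.
\end{proof}

At $\lambda=0$ the map $\Phi$ is affine in $Q$, so Lemma~\ref{lem:linear} provides a critical pair. By the implicit function theorem, the set of $\lambda$ that have a critical $Q$ is open in $[0,\infty)$. Since that $Q$ is unique, it depends continuously on $\lambda$. Let $[0,\bar\lambda)$ be the component of this set containing $0$. Then $\bar\lambda\le1/\gamma_\infty$, the radius $r(\lambda)$ is continuous, and $r(0)=0$.

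Suppose that $r(\lambda_n)$ stays bounded along some sequence $\lambda_n\uparrow\bar\lambda$. By Lemma~\ref{lem:apriori}, the corresponding $Q_n$ are bounded in $\Alg_+$, and
\[
\lambda_n\|T_{Q_n}\|_\infty^2=1-1/\|D_n\|_\infty
\]
stays bounded away from $1$. A uniformly convergent subsequence then yields a critical pair at $\bar\lambda$. This contradicts the definition of $\bar\lambda$. So $r(\lambda)\to\infty$ as $\lambda\uparrow\bar\lambda$, and every $\rho>0$ is the radius of a critical pair.

By Lemma~\ref{lem:verify}, two critical pairs of radius $\rho$ have the same $Q$ and $M$. They have the same $D$, because $D\Sigma D=M$ has only one positive definite solution. Since $T\not\equiv0$, they have the same $\lambda$. This proves existence, uniqueness and (i). It also shows that $r$ is an increasing homeomorphism from $[0,\bar\lambda)$ onto $[0,\infty)$.

The bounds in (ii) are Lemma~\ref{lem:apriori}. Finally, for $\hat Q\in H_\infty$, \eqref{eq:value} and \eqref{eq:minQ} give
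\[
\gamma_\star\rho^2\le J(\hat Q,M_\star)\le\|T_{\hat Q}\|_\infty^2\|D_\star\Sigma^{1/2}\|_2^2\le\|T_{\hat Q}\|_\infty^2(\rho+C)^2 .
\]
Since $\gamma_\star>\gamma_\infty$, this shows that $\gamma_\star\to\gamma_\infty$ as $\rho\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Translation in $\omega$ preserves causality, so a translate of $Q_\star$ solves the equation with translated data. We extend this statement to complex translations.

Call a quantity \emph{tame} if it is at most $C(1+\rho)^\nu$. Fix $\lambda=1/\gamma_\star\le C$. By Lemma~\ref{lem:apriori} and the formula $D'=\lambda DS_{T'}D$, the $\Alg$-norms of $Q_\star,T_\star,D_\star$ are tame. The map $\Lambda$ is a fixed polynomial expression in $\lambda,T_\star,D_\star,\Sigma,V$ and their adjoints. Hence $\|\mathcal L^{-1}\|$ is tame, by Lemma~\ref{lem:linear}.

For $F\in\{V,G,V^*,G^*,\Sigma\}$, put $F^h(\omega)=F(\omega+h)$. These functions are real-analytic, so $h\mapsto F^h\in\Alg$ is holomorphic and bounded on a complex disc around $0$ that does not depend on $\rho$. Let $\mathbb B$ be the complex Banach space $\Alg_+\times\{Z^*:Z\in\Alg_+\}$. For $X=(X_1,X_2)\in\mathbb B$, set
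\begin{gather*}
T_1=X_1V^h-G^h,\qquad T_2=(V^*)^hX_2-(G^*)^h,\qquad\hat D=(I-\lambda T_2T_1)^{-1},\\
\mathcal F(h,X)=\Big(\{T_1\hat D\Sigma^h\hat D(V^*)^h\}_+,\ \{V^h\hat D\Sigma^h\hat DT_2\}_{\le0}\Big)\in\mathbb B,
\end{gather*}
where $\{\cdot\}_{\le0}$ keeps the coefficients with $k\le0$. Let $X_\star=(Q_\star,Q_\star^*)$.

We have $\mathcal F(0,(Q,Q^*))=(\Phi(\lambda,Q),\Phi(\lambda,Q)^*)$. So $\mathcal F(0,X_\star)=0$, and the complex-linear map $\mathcal L_\C=\partial_X\mathcal F(0,X_\star)$ sends $(Z,Z^*)$ to $(\mathcal LZ,(\mathcal LZ)^*)$. Every $X\in\mathbb B$ decomposes uniquely as
\[
X=(Z_1,Z_1^*)+j(Z_2,Z_2^*),\qquad Z_1=\tfrac12(X_1+X_2^*),\quad Z_2=\tfrac1{2j}(X_1-X_2^*).
\]
Therefore $\mathcal L_\C$ is invertible, and its inverse has tame norm.

Expand $\hat D$ around $D_\star$ in a Neumann series in $\Alg$. This gives a tame $p\ge\max(1,\|\mathcal L_\C^{-1}\|)$ such that $\mathcal F$ and $T_2T_1\hat D$ are holomorphic and bounded by $p$ for $|h|,\|X-X_\star\|<2/p$. On the set with half these radii, Cauchy's estimates bound the first and second derivatives of $\mathcal F$ by $Cp^2$ and $Cp^3$. Consider the map
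\[
X\mapsto X-\mathcal L_\C^{-1}\mathcal F(h,X).
\]
Its derivative has norm at most $Cp^4(|h|+\|X-X_\star\|)$, and it moves $X_\star$ by at most $Cp^3|h|$. Choose $c_1\le1$ small, then $c_2$ small, and put $\sigma=c_2p^{-7}$. For $|h|<2\sigma$, the map is a $\frac12$-contraction of the ball $\|X-X_\star\|\le c_1p^{-4}$. Its fixed point $X(h)$ is a uniform limit of holomorphic iterates, so it is holomorphic in $h$.

For small real $h$, the pair $(Q_\star(\cdot+h),Q_\star^*(\cdot+h))$ is a zero of $\mathcal F(h,\cdot)$. It lies in the ball, because translation is continuous in $\Alg$. So it equals $X(h)$. By the identity theorem, for all $|h|<2\sigma$ the $k$th Fourier coefficient of $X_1(h)$ is $e^{-jkh}Q_{\star,k}$. Likewise, the $k$th coefficient of $T_2T_1\hat D$, evaluated at $(h,X(h))$, is $e^{-jkh}Y_{\star,k}$. Taking $h=\pm j\sigma$ gives
\[
e^{\sigma k}\|Q_{\star,k}\|\le\|Q_\star\|_\infty+1\le C,\qquad e^{\sigma|k|}\|Y_{\star,k}\|\le p .
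\]
This proves (iii). \qed

\section{Proofs Related to Finite-Horizon Filtering}

\subsection{Proof of Theorem~\ref{thm:finite}}

The first inequality is \eqref{eq:upper}. For the second, we use the feasible disturbance $D_\star\xi^\circ$, whose covariance is $[M_\star]_N$. We omit the subscript $N$.

The error matrix of any causal linear filter has the form $[T_\star]+\mathcal Z[V]$, with $\mathcal Z$ block lower triangular. Its total MSE is
\[
\tr([T_\star][M_\star][T_\star^*])+2\ip{\mathcal Z}{[T_\star][M_\star][V^*]}+\tr(\mathcal Z[V][M_\star][V]^*\mathcal Z^*).
\]
By two applications of Lemma~\ref{lem:widom}, the first term is at least $N\mse_\star(\rho)-C_\rho$. In the same way, $[T_\star][M_\star][V^*]$ is within $C_\rho$ of $[T_\star M_\star V^*]$ in Frobenius norm. The latter matrix is strictly block upper triangular by \eqref{eq:kkt}, so it is orthogonal to $\mathcal Z$. The second term is therefore at least $-C_\rho\|\mathcal Z\|_F$. The third is at least $a\|\mathcal Z[V]\|_F^2\ge c\|\mathcal Z\|_F^2$, because $[V][V^\dagger]=I$. Minimizing over $\|\mathcal Z\|_F$, we find that under $D_\star\xi^\circ$ every causal linear filter satisfies
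\begin{equation}\label{eq:lowerN}
\E\sum_{t<N}\|e_t\|^2\ge N\mse_\star(\rho)-C_\rho .
\end{equation}
If $\xi^\circ$ is Gaussian, so is $D_\star\xi^\circ$. The conditional means $\E[s_t\mid y_0,\dots,y_t]$ are then linear, so \eqref{eq:lowerN} holds for all causal filters. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

\emph{Lower bound.} Let $r=\min(\rho,\rho_0)$. Given a causal linear filter, let $\mathsf v$ be a top unit right singular vector of its error matrix, including the $x_0$ columns. Let $\varsigma$ be an independent symmetric random sign. The disturbance
\[
\big(x_0^\circ,\ (D_\star(r)\xi^\circ)_{0\le t<N}\big)+\varsigma\sqrt{N(\rho^2-r^2)}\,\mathsf v
\]
is feasible. The contributions of $x_0^\circ$, $\xi^\circ$ and $\varsigma$ to the error are uncorrelated. So \eqref{eq:lowerN} gives
\[
\mse_N^{\rm free}(\rho)\ge N\mse_\star(r)+Ng_N(\rho^2-r^2)-O(1),
\]
which is the required bound in both cases.

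\emph{Upper bound.} Fix $0<r\le\rho$ with $r<\rho_0$. Let $Q,T,Y,\gamma$ be the optimal objects at radius $r$. Then $\gamma>\max(\gamma_0,\|T\|_\infty^2)$. We start with a filter that controls the transient and pass gradually to $Q$.

The matrix of a filter is a submatrix of its error matrix. Hence the filters attaining $g_N$ have uniformly bounded entries. A diagonal subsequence gives one causal linear filter whose error $e^{\rm a}$ satisfies
\begin{equation}\label{eq:gain}
\sum_{t<n}\|e_t^{\rm a}\|^2\le\gamma_0\Big(\|x_0\|^2+\sum_{t<n}\|\xi_t\|^2\Big)\qquad\text{for all }n\ge1.
\end{equation}
The error of $Q$ is $e^{\rm b}=T\xi+\mathcal Ox_0$, where $\mathcal O$ has square-summable columns because $A_P$ is stable. Let $\theta_t=\min(t/\ell,1)$ for an integer $\ell$. Combine the two estimates with weights $1-\theta_t^2$ and $\theta_t^2$. By convexity, the resulting error satisfies
\[
\|e\|^2\le\sum_t(1-\theta_t^2)\|e^{\rm a}_t\|^2+\|\theta e^{\rm b}\|^2 .
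\]
The sequence $1-\theta_t^2$ is a convex combination of the indicators of the sets $\{t<n\}$. By \eqref{eq:gain}, the first term is at most $\gamma_0(\|x_0\|^2+\|\xi\|^2-\|\theta\xi\|^2)$. Commuting $\theta$ with the convolution $T$ gives
\[
\|\theta e^{\rm b}\|\le\|T\|_\infty\|\theta\xi\|+\Big(\sum_k\min(k/\ell,1)\|T_k\|\Big)\|\xi\|+\|\theta\mathcal O\|\,\|x_0\| .
\]
The last two coefficients tend to $0$ as $\ell\to\infty$. We can therefore fix $\ell$ and $\gamma_1<\gamma$ so that the error matrix $\mathcal T$ of the combined filter has $\|\mathcal T\|^2\le\gamma_1$ for every $N$.

Let $\mathcal T_0=\begin{bmatrix}0&[T]_N\end{bmatrix}$. It differs from $\mathcal T$ only in the $x_0$ columns and the first $\ell$ block rows. Form $\mathcal D,\mathcal Y$ from $(\mathcal T,\gamma)$ and $\mathcal D_0,\mathcal Y_0$ from $(\mathcal T_0,\gamma)$, as in \eqref{eq:square}. Then
\[
\mathcal Y-\mathcal Y_0=\mathcal D(\mathcal T^*\mathcal T-\mathcal T_0^*\mathcal T_0)\mathcal D_0
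\]
has rank and norm bounded independently of $N$. By \eqref{eq:square},
\[
\zeta^*\mathcal Y_0\zeta=\max_\xi\big(\|\mathcal T_0\xi\|^2-\gamma\|\xi-\zeta\|^2\big),
\]
so \eqref{eq:certN} gives $\mathcal Y_0\preceq0\oplus[Y]_N$. The nominal covariance has norm bounded independently of $N$. Apply \eqref{eq:square} to $\mathcal T$ and take expectations, as in Lemma~\ref{lem:cert}. Using \eqref{eq:value}, we obtain
\[
\mse_N^{\rm free}(\rho)\le N\Big(\gamma\rho^2+\int\tr(Y\Sigma)\Big)+O(1)=N\big(\mse_\star(r)+\gamma_\star(r)(\rho^2-r^2)\big)+O(1).
\]
If $\rho<\rho_0$, take $r=\rho$. Otherwise divide by $N$, let $N\to\infty$, and then let $r\uparrow\rho_0$.

\emph{Strict inequality.} For $\rho>\rho_0$, use \eqref{eq:minQ} at radius $\rho$, and then \eqref{eq:value}--\eqref{eq:maxM} at radius $\rho_0$:
\[
\mse_\star(\rho)\le J(Q_\star(\rho_0),M_\star(\rho))\le\mse_\star(\rho_0)+\gamma_0(\rho^2-\rho_0^2).
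\]
Equality in the second step would require both $M_\star(\rho)=M_\star(\rho_0)$ and $\int\BW(M_\star(\rho),\Sigma)^2=\rho^2$. These are incompatible, since $M_\star(\rho_0)$ is feasible at radius $\rho_0$. \qed

\section{Proofs Related to the Algorithm and the Filter Order}

\subsection{Proofs of Theorem~\ref{thm:sdp} and Corollary~\ref{cor:time}}

\emph{Proof of Theorem~\ref{thm:sdp}.} The polynomial $\chi$ has no zeros on $\TT$. By a Schur complement, $\Omega\succeq0$ is equivalent to $\|T_Q(\zeta+u)\|^2\le\zeta^*Y\zeta+\gamma\|u\|^2$ for all $\zeta,u$. This is \eqref{eq:cert}. Lemma~\ref{lem:cert} shows that the objective bounds $\bmse(Q,\rho)$ from above, and so $\SDP_m\ge\mse_\star(\rho)$. The filter \eqref{eq:filter} stores $\hat x_t$ and $m$ past innovations, which gives its order and its stability.

Let $Q^{(m)},Y^{(m)}$ be the truncations of $Q_\star,Y_\star$ to $|k|\le m$, and put
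\[
\tau_m=\sum_{|k|>m}(\|Q_{\star,k}\|+\|Y_{\star,k}\|).
\]
Then $\|T_{Q^{(m)}}-T_\star\|_\infty\le\tau_m$ and $\|Y^{(m)}-Y_\star\|_\infty\le\tau_m$. The triple $(\gamma_\star,Q_\star,Y_\star)$ satisfies \eqref{eq:cert}. We also have $\|T_\star\|_\infty\le C$ and $\|\xi\|^2\le2\|\zeta\|^2+2\|\xi-\zeta\|^2$. Hence
\[
(\gamma_\star+t,\ Q^{(m)},\ Y^{(m)}+tI),\qquad t=C(\tau_m+\tau_m^2),
\]
is feasible. By \eqref{eq:value}, its objective is at most $\mse_\star(\rho)+Ct(1+\rho^2)$. We have $\tau_m\to0$ because $Q_\star,Y_\star\in\Alg$. If $\Sigma$ is analytic, Theorem~\ref{thm:main}(iii) gives $\tau_m\le C(1+\rho)^\nu\sigma^{-1}e^{-\sigma m}$. The stated bound follows after enlarging $\nu$. \qed

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:time}.} Choose $m=O(\log(1/\eps))$ with $\SDP_m\le\mse_\star(\rho)+\eps/2$. We work in the affine space of Gram matrices $\mathcal X$ for which $\psi^*\mathcal X\psi$ has the form $\Omega$. It has dimension $O(m^2)$, and $\gamma,Q,Y$ are affine functions on it. We have
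\[
\tr\mathcal X=\int\tr Y+d\gamma+d_s\|\chi\|_2^2 .
\]
At a feasible point, the objective therefore lies between $c_\rho\tr\mathcal X-C_\rho$ and $C_\rho\tr\mathcal X$. So we may add a constraint $\tr\mathcal X\le C_\rho$, with a large constant independent of $m$, without changing the value.

The choice $Q=0$, $Y=\gamma I$, $\gamma=2\|G\|_\infty^2+1$ has $\Omega\succeq cI$. Adding $\frac c{n+1}I$ to a positive semidefinite Gram matrix of $\Omega-cI$ gives a feasible $\mathcal X\succeq\frac c{n+1}I$. Thus the feasible set contains a relative ball of radius $c/m$ and lies in a ball of radius $C_\rho$. The objective is bounded on it by $C_\rho$. Under these conditions, the ellipsoid method returns a feasible $\eps/2$-optimal point in a number of operations polynomial in $m$ and $\log(1/\eps)$ \cite{BTN}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We drop the subscript $\star$ and put $\lambda=1/\gamma_\star$. Constants in this proof may depend on $\rho$.

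\emph{Step 1: an algebraic equation.} This step follows \cite[Lem.~4.1 and Cor.~4.2]{KHMH}. Define
\[
u=(1-\lambda TT^*)^{-1},\qquad E=TV^*=Q-GV^*,\qquad R=G(I-V^*V)G^* .
\]
Here $u\ge1$ is a scalar function in $\Alg$, $R$ is rational, and $TT^*=EE^*+R$. Equation \eqref{eq:kkt} reads $\{u^2E\}_+=0$. Let $U=\exp(2\{\log u\}_+-\int\log u)$. Then $U^{\pm1}\in\Alg_+$ and $|U|^2=u^2$. The function $UE=u^2E/\bar U$ is strictly anticausal, so $UE=-\{U\{GV^*\}_-\}_-$.

Now $GV^*$ is the cross-spectrum of $C_s(x-\hat x)$ and $\eta$ under unit white noise. Hence $\{GV^*\}_-=\sum_{k\ge1}C_sP(A_P^*)^kC_y^*R_e^{-1/2}z^k$, and
\begin{equation}\label{eq:UE}
UE=-C_sP\Big(\sum_{i\ge0}U_i(A_P^*)^i\Big)zA_P^*(I-zA_P^*)^{-1}C_y^*R_e^{-1/2}.
\end{equation}
So $UE$ is rational, and so is $g:=u^2EE^*\ge0$. The definition of $u$ gives $1/u+\lambda g/u^2=1-\lambda R$. Therefore
\begin{equation}\label{eq:Theta}
\phi:=1+2\lambda g(1-\lambda TT^*)\quad\text{satisfies}\quad\phi\ge1,\qquad\phi^2=\Theta:=1+4\lambda g(1-\lambda R)\quad\text{on }\TT .
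\end{equation}

We claim that the rational function $\Theta$ is not the square of a rational function. If $g\equiv0$, then $Q=GV^*$ is rational, contrary to the hypothesis. If $g\not\equiv0$ and $\Theta$ is a square, then $\phi$ is rational, and so is $u$. By uniqueness of the canonical spectral factor, $U$ is rational. Then $Q=U^{-1}(UE)+GV^*$ is rational, again a contradiction. It follows that $\Theta$ has a zero or pole $z_0\in\C$ of odd order. Fix $t_0>0$ such that $\Theta$ has no other zero or pole in $|z-z_0|\le t_0$.

\emph{Step 2: a rational function that is small on much of $\TT$ but not near $z_0$.} Consider a filter of order $n$ with gap $\eps=\bmse(K,\rho)-\mse_\star(\rho)\le1$. Its error transfer function $\hat T$ has McMillan degree at most $n+d_x$. By \eqref{eq:growth}, $\|\hat T-T\|_2^2\le\eps$. Put
\[
\hat\phi=1+2\lambda g\big(1-\lambda\hat T(z)\hat T(1/z)^\top\big),\qquad h=\hat\phi^2/\Theta-1 .
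\]
Then $h$ is a nonzero rational function of degree at most $C(n+1)$. We have $\int|\hat\phi-\phi|\le C\sqrt\eps$. By Markov's inequality and \eqref{eq:Theta},
\begin{equation}\label{eq:small}
|h|\le C\sqrt\eps\quad\text{on a subset of $\TT$ of normalized measure at least }1/2 .
\end{equation}
In particular $\eps>0$. On the other hand,
\begin{equation}\label{eq:large}
\sup_{|z-z_0|=t}|h(z)|\ge1\qquad\text{for all }0<t<t_0 .
\end{equation}
Otherwise $\hat\phi^2/\Theta$ would have winding number zero on such a circle. By the argument principle, that winding number is odd.

\emph{Step 3: comparison.} Let $\ell_\mu(z)=\log\frac{|z-\mu|}{1+|\mu|}$. Factoring $h$ gives
\[
\log|h|=\beta+\sum_i\pm\ell_{\mu_i},
\]
with a real constant $\beta$ and at most $C(n+1)$ terms. Uniformly in $\mu\in\C$,
\[
\int|\ell_\mu|\le C,\qquad\int_0^{t_0}\sup_{|z-z_0|=t}|\ell_\mu(z)|\,dt\le C .
\]
For large $|\mu|$, these hold because $\ell_\mu$ is uniformly bounded on the sets involved. For bounded $\mu$, they follow from the integrability of the logarithm and from $|z-\mu|\ge\big|t-|\mu-z_0|\big|$.

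Averaging the logarithm of \eqref{eq:large} over $t$ gives $\beta\ge-C(n+1)$. Averaging the logarithm of \eqref{eq:small} over its set gives $\beta\le\log(C\sqrt\eps)+C(n+1)$. Thus $\eps\ge e^{-C(n+1)}$. The matching upper bound on the order is Theorem~\ref{thm:sdp}. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

(i) Formulas \eqref{eq:UE} and \eqref{eq:Theta} were derived without assuming non-rationality, so we may use them. Here $P>0$ and $A_P=A/R_e\ne0$. The function $R=T_Q(I-V^*V)T_Q^*$ does not depend on $Q$, and $V$ is a scalar multiple of $[H\ \ 1]$. Evaluating at $K=0$ gives
\[
R=\frac{|L|^2}{1+|H|^2}=\frac{B^2C_s^2}{R_e|z-A_P|^2}\qquad\text{on }\TT .
\]
The number $\sum_iU_iA_P^i$ is nonzero, because $U^{-1}\in\Alg_+$. So \eqref{eq:UE} shows that $g=c_1R$ for some $c_1>0$, and
\[
\Theta=1+4\lambda c_1R(1-\lambda R).
\]
As a quadratic in $R$, this has a simple negative root $R_-$. Since $1/R$ is a nonconstant affine function of $z+1/z$, the equation $R(z)=R_-$ has a solution $z_0\ne0$. This solution is not $\pm1$, because $R>0$ on $\TT$. It is therefore a simple zero of $\Theta$, so $\Theta$ is not the square of a rational function. If the optimal filter were rational, then $\phi$ in \eqref{eq:Theta} would be a rational square root of $\Theta$. Hence it is not rational.

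(ii) The static filter $K=B^2/(1+B^2)$ shows that $\gamma_\infty\le B^2/(1+B^2)<1/2$. At time $0$, a gain $k$ makes the error $(k-1)x_0+kv_0$. Hence
\[
\gamma_0\ge g_1=\min_k\big((k-1)^2+k^2\big)=1/2>\gamma_\infty ,
\]
and $\rho_0$ is finite. \qed

\end{document}
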